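\documentclass[a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\title{B\"ohm's existence theorem for homogeneous Einstein metrics follows from Graev's}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\T}{\mathsf{T}}
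\newcommand{\sL}{\mathsf{L}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{inttheorem}{\sc Theorem}
\renewcommand{\theinttheorem}{\Alph{inttheorem}}
\newtheorem{intcorollary}[inttheorem]{\sc Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We prove that a compact homogeneous space whose simplicial complex, in the sense of B\"ohm, is not contractible also has a non-contractible nerve, in the sense of Graev. Hence one of the two general existence theorems for homogeneous Einstein metrics implies the other, which answers a question of B\"ohm and Kerr. We also show that nerves can have arbitrarily large cup length.
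\end{abstract}
\maketitle

\section{Introduction}
An Einstein metric is a Riemannian metric whose Ricci tensor is a constant multiple of the metric. Few general existence theorems are available, and many of the known examples come from group actions (see \cite{Bes08,Wan12,Jab23} for surveys). A homogeneous Einstein manifold is diffeomorphic to Euclidean space if the constant is negative \cite{BL23}, and flat if it is zero \cite{AK75}. If it is positive, the manifold is compact with finite fundamental group, and it is not known in general which such spaces carry an invariant Einstein metric.\smallskip

Invariant Einstein metrics on a compact homogeneous space $\G/\sH$ are the critical points of the scalar curvature on invariant metrics of volume one. Wang and Ziller \cite{WZ86} related the global behaviour of this function to the subgroups between $\sH$ and $\G$, and B\"ohm, Wang and Ziller \cite{BWZ04} proved that it satisfies the Palais--Smale condition at positive levels. Two general existence theorems rest on these results. B\"ohm \cite{Boh04} attached to $\G/\sH$ a finite \emph{simplicial complex} $\Delta_{\G/\sH}$, and Graev \cite{Gra12} attached to it a compact semi-algebraic set $X_{\G/\sH}$, its \emph{nerve}. Each proved that an invariant Einstein metric exists if his space is not contractible. B\"ohm's criterion was the main tool in the classification up to dimension $12$ in \cite{BK06}.\smallskip

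The two spaces coincide when $\sH$ has finite index in its normalizer. Otherwise $\G/\sH$ is a torus bundle over a smaller homogeneous space. The simplicial complex then depends only on the base, whereas the nerve also depends on the bundle and may contain continuous families of subalgebras. In their account of the two theorems, B\"ohm and Kerr \cite{BK23} describe spaces to which only Graev's theorem applies. They state in their introduction that it is open whether B\"ohm's theorem follows from Graev's. In this article we show that it does.\smallskip

We work under the hypotheses of B\"ohm's theorem as stated in \cite[Thm.~B]{BK23}. Thus $\sH\subsetneq\G$ are compact connected Lie groups and $\G/\sH$ has finite fundamental group. Let $\A$ be a maximal torus of a compact complement of $\sH$ in $\N_\G(\sH)$. Then $\Delta_{\G/\sH}$ is the complex of chains of connected subgroups strictly between $\A\sH$ and $\G$, and $X_{\G/\sH}$ is assembled from the chains of non-toral subalgebras strictly between $\h$ and $\g$ (see Section~\ref{sec:background}). \emph{Acyclic} means having the integral homology of a point. The empty set is neither acyclic nor contractible.

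\begin{inttheorem}\label{thm:A}
If $\Delta_{\G/\sH}$ is not contractible, then $X_{\G/\sH}$ is not contractible. If in addition $\A$ is non-trivial, then $X_{\G/\sH}$ is not even acyclic.
\end{inttheorem}

The torus $\A$ acts on the nerve, and its fixed point set has the homotopy type of $\Delta_{\G/\sH}$. By Smith theory, a contractible nerve therefore has an acyclic simplicial complex. No general fact about torus actions can give more. Indeed, for any finite acyclic complex $Y$, the join $Y*S^1$ is contractible and carries a circle action with fixed point set $Y$. The main task is thus to show that acyclic, non-contractible complexes do not occur as $\Delta_{\G/\sH}$ when $\A$ is non-trivial. This follows from the next result, applied to the base $\G/\A\sH$.

\begin{inttheorem}\label{thm:B}
Let $\G$ be semisimple, and let $\B\subsetneq\G$ be a closed connected subgroup of finite index in its normalizer. Suppose that the centre $\z$ of its Lie algebra is non-zero, and let $\sL$ be the centralizer of $\z$ in $\G$.
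\begin{enumerate}
\item If $\sL\neq\B$, then
\[
\Delta_{\G/\B}\simeq\bigvee_{\K}\Sigma\big(\Delta_{\K/\B}*\Delta_{\G/\K}\big).
\]
Here $\K$ runs over the closed connected subgroups containing $\B$ such that $\fk\cap\fl=\fb$ and $\fk\cup\fl$ generates $\g$. Each such $\K$ is semisimple, and $\K/\B$ is a generalized flag manifold.
\item Whether or not $\sL=\B$, the complex $\Delta_{\G/\B}$ is contractible if and only if it is acyclic.
\end{enumerate}
\end{inttheorem}

Problem~5 of \cite{BK23} asks for which subgroups $\B$ of finite index in their normalizer $\Delta_{\G/\B}$ is non-contractible. The case of maximal rank has been studied by Rau\ss e (see the account in \cite{BK23}). Theorem~\ref{thm:B} has no restriction on the rank, and it reduces the problem to flag manifolds and to semisimple subgroups.\smallskip

We next consider all homogeneous torus bundles over a fixed base $\G/\B$, with $\B$ of finite index in its normalizer. These are the spaces $\G/\sH$ with finite fundamental group for which $\sH$ is closed, connected and normal in $\B$, and $\B/\sH$ is a torus. Following \cite{KWZ26}, such a bundle is \emph{of submersion type} if the right action of this torus preserves every $\G$-invariant metric. For the families considered there, this condition is generic \cite[Thm.~B]{KWZ26}.

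\begin{intcorollary}\label{cor:C}
The nerves of all homogeneous torus bundles over $\G/\B$ have the same Euler characteristic. If one bundle of submersion type has a non-contractible nerve, then every bundle over $\G/\B$ does.
\end{intcorollary}

The nerve of a special bundle can be much richer than that of a generic one. Problem~6 of \cite{BK23} asks for spaces whose nerves have arbitrarily large cup length. We find them among the torus bundles over full flag manifolds.

\begin{inttheorem}\label{thm:D}
Let $m\ge2$, and let $\sH\subset\Sp(m)$ be a maximal torus of an irreducibly embedded $\SU(2)$. Then one connected component of $X_{\Sp(m)/\sH}$ is a torus of dimension $m-1$. In particular, this nerve has cup length at least $m-1$ over any field.
\end{inttheorem}

This component is a single orbit of the normalizer, so its cup products do not by themselves produce many non-isometric Einstein metrics. We also note that disconnected groups are not treated here.\smallskip

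Let us describe the proof of Theorem~\ref{thm:B}. We grade $\g$ by the weights of $\z$. A subalgebra complementary to $\fl$ contains $\fb$ as the centralizer of a torus, and its weights generate the whole weight lattice. By a theorem of Borel and de Siebenthal, no two such subalgebras are nested. The complementation formula of Bj\"orner and Walker \cite{BW83} then gives the wedge decomposition. When $\sL=\B$, we replace $\Delta_{\G/\B}$ by the complex of sets of weights that fail to generate the lattice. It is simply connected if $\dim\z\ge4$. For $\dim\z\le3$, reduction modulo $2$ and $3$ leads to complexes with at most seven vertices, where a theorem of Bagchi and Datta \cite{BD05} applies.\smallskip

Section~\ref{sec:background} collects definitions and the topological results that we quote. In Section~\ref{sec:fixed} we determine the fixed point set of $\A$ on the nerve. Theorem~\ref{thm:B} is proved in Section~\ref{sec:centre}, and Theorem~\ref{thm:A} and Corollary~\ref{cor:C} in Section~\ref{sec:comparison}. Section~\ref{sec:cup} is devoted to Theorem~\ref{thm:D}.

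\section{Background on intermediate subalgebras}\label{sec:background}
Fix an $\Ad(\G)$-invariant inner product $Q$ on $\g$. Every subalgebra $\fk\subseteq\g$ is the sum of its centre $\z(\fk)$ and the semisimple ideal $[\fk,\fk]$. The space $\G/\sH$ fibres over the torus $\G/\sH[\G,\G]$ with connected fibres. Since its fundamental group is finite, we have
\begin{equation}\label{eqn:pi1}
\g=\h+[\g,\g].
\end{equation}

\subsection{The simplicial complex}
If $X\in\fk^\perp$ normalizes a subalgebra $\fk$, then $[X,\fk]\subseteq\fk\cap\fk^\perp=0$. Hence $\fk$ is self-normalizing if and only if it contains its centralizer. It follows that if $\fb$ is self-normalizing, then every subalgebra $\fk\supseteq\fb$ is self-normalizing and satisfies
\begin{equation}\label{eqn:centre}
\z(\fk)\subseteq\z(\fb).
\end{equation}
In particular, $\fk$ is the Lie algebra of a closed connected subgroup. There are only finitely many such $\fk$ (see \cite{Boh04,BK23}). They form a lattice, in which the meet is the intersection and the join is the generated subalgebra. We write $\Delta(\fb,\fk)$ for the simplicial complex of chains of subalgebras strictly between $\fb$ and $\fk$.\smallskip

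Let $\m=\h^\perp$ and $\m_0=\{X\in\m\mid[\h,X]=0\}$. Choose a maximal abelian subalgebra $\fa\subseteq\m_0$, let $\A$ be the closure of $\exp(\fa)$, and set $\hat\h=\h\oplus\fa$. An element of $\hat\h^\perp$ that commutes with $\hat\h$ lies in $\m_0$ and commutes with $\fa$, so it vanishes. Thus $\hat\h$ is self-normalizing. It is the Lie algebra of $\A\sH$, and $\hat\h\ne\g$ by \eqref{eqn:pi1}. As in \cite{BK23}, the \emph{simplicial complex} of $\G/\sH$ is
\[
\Delta_{\G/\sH}:=\Delta(\hat\h,\g).
\]

\subsection{The nerve}
A subalgebra $\fk$ with $\h\subsetneq\fk\subsetneq\g$ is \emph{toral} if it is an abelian extension of $\h$, or equivalently if $[\fk,\fk]\subseteq\h$. Let $P_\fk\in\End(\g)$ be the orthogonal projection with kernel $\fk$. The \emph{nerve} $X_{\G/\sH}\subset\End(\g)$ is the set of all convex combinations
\begin{equation}\label{eqn:point}
x=t_1P_{\fk_1}+\dots+t_sP_{\fk_s},\qquad t_i>0,\quad t_1+\dots+t_s=1,
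\end{equation}
where $\fk_1\subsetneq\dots\subsetneq\fk_s$ is a chain of non-toral subalgebras strictly between $\h$ and $\g$. It is compact and semi-algebraic \cite{Gra12,BK23}, and $\A$ acts on it by conjugation.\smallskip

For $u\in[0,1)$, let $\fk_x(u)$ be the sum of the eigenspaces of $x$ with eigenvalue at most $u$. Then $\fk_x(u)=\fk_j$ for $t_1+\dots+t_{j-1}\le u<t_1+\dots+t_j$. Hence the expression \eqref{eqn:point} is unique, and
\begin{equation}\label{eqn:integral}
x=\int_0^1P_{\fk_x(u)}\,du.
\end{equation}
If $x_n\to x$ and $u$ is not an eigenvalue of $x$, then $\fk_{x_n}(u)\to\fk_x(u)$ in the Grassmannian.

\subsection{Results from topology}
We use the conventions $Y*\emptyset=Y$ and $\Sigma\emptyset=S^0$, and an empty wedge is a point. Recall that $y$ is a \emph{complement} of $x$ in a finite lattice if $x\wedge y$ is the least element and $x\vee y$ is the greatest. We identify a poset with its complex of chains.

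\begin{theorem}[\cite{BW83}]\label{thm:BW}
Let $\bar L$ be a finite lattice with its least and greatest elements removed, and let $x\in\bar L$. If no two distinct complements of $x$ are comparable, then
\[
\bar L\simeq\bigvee_{y}\Sigma\big(\bar L_{<y}*\bar L_{>y}\big),
\]
where $y$ runs over the complements of $x$.
\end{theorem}

Such a wedge is contractible as soon as it is acyclic. Indeed, if $\Sigma Y$ is acyclic, then $Y$ is non-empty and connected, so $\Sigma Y$ is simply connected and hence contractible.

\begin{theorem}[{\cite[Thm.~1]{BD05}}]\label{thm:BD}
A simplicial complex with at most seven vertices and the $\F_2$-homology of a point is collapsible, and in particular contractible.
\end{theorem}

We write $b(Y;\F_p)$ for the total dimension of $H^*(Y;\F_p)$, and $e(Y)$ for the Euler characteristic.

\begin{theorem}[Smith, Floyd; {see \cite[Ch.~III, Sec.~7]{Bre72}}]\label{thm:Smith}
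Let a finite $p$-group $P$ act linearly on a real vector space, preserving a compact semi-algebraic set $Y$. Then $b(Y^P;\F_p)\le b(Y;\F_p)$ and $e(Y^P)\equiv e(Y)\pmod p$.
\end{theorem}

Finally, we use two standard facts (see \cite[Sec.~10]{Bjo95}). By Quillen's fibre lemma \cite{Qui78}, an order-preserving map $f$ of finite posets is a homotopy equivalence if each set $\{x\mid f(x)\le y\}$ is contractible. By the nerve theorem, a finite simplicial complex covered by $n$ of its simplices is homotopy equivalent to a complex with at most $n$ vertices.

\section{The torus action on the nerve}\label{sec:fixed}
In this section we recover the simplicial complex from the action of $\A$ on $X:=X_{\G/\sH}$. The argument is an order homotopy, a tool already used for intermediate subalgebras in \cite{Boh04,Gra12}. Some care is needed because the poset involved may be infinite.\smallskip

Let $\cS$ be the set of $\Ad(\A)$-invariant non-toral subalgebras strictly between $\h$ and $\g$, with the topology of the Grassmannian. By the uniqueness of \eqref{eqn:point}, a point $x\in X$ is fixed by $\A$ if and only if all of its subalgebras $\fk_i$ lie in $\cS$. For a subalgebra $\fk\supseteq\h$, define
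\[
\sigma(\fk):=\h+[\fk,\fk]\subseteq\fk.
\]
This is a subalgebra with the same derived algebra as $\fk$. Thus $\sigma$ maps $\cS$ to itself, preserves inclusions, and satisfies $\sigma\circ\sigma=\sigma$.

\begin{lemma}\label{lem:sigma}
The map $\sigma$ is locally constant on $\cS$. Its image is isomorphic, as a poset, to the set of subalgebras strictly between $\hat\h$ and $\g$.
\end{lemma}
\begin{proof}
For $\fk\in\cS$, the sum $\hat\fk=\fk+\fa$ is a subalgebra, and $[\hat\fk,\hat\fk]\subseteq\fk$. Since $[\hat\fk,\hat\fk]$ equals its own derived algebra, we get
\begin{equation}\label{eqn:derived}
[\hat\fk,\hat\fk]=[\fk,\fk].
\end{equation}
We have $\hat\fk\ne\hat\h$ because $\fk$ is non-toral. Also $\hat\fk\neq\g$, since otherwise \eqref{eqn:pi1} would give $\fk=\g$.

Conversely, let $\hat\h\subsetneq\fk'\subsetneq\g$. By \eqref{eqn:centre} we have $\fk'=\hat\h+[\fk',\fk']=\sigma(\fk')+\fa$. In particular $[\fk',\fk']\not\subseteq\h$, so $\sigma(\fk')\in\sigma(\cS)$. Together with \eqref{eqn:derived}, this shows that $\fk\mapsto\fk+\fa$ and $\fk'\mapsto\sigma(\fk')$ are mutually inverse order-preserving maps between the two posets.

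By \eqref{eqn:derived}, the map $\fk\mapsto[\fk,\fk]$ takes finitely many values on $\cS$. Suppose that $\fk_n\to\fk$ and $[\fk_n,\fk_n]=\fs$ for all $n$. Then $[\fk,\fk]\subseteq\fs\subseteq\fk$ by continuity, and $\fs=[\fs,\fs]\subseteq[\fk,\fk]$. So the finitely many level sets of this map are closed, and therefore open.
\end{proof}

\begin{proposition}\label{prop:fixed}
The fixed point set $X^\A$ is homotopy equivalent to $\Delta_{\G/\sH}$.
\end{proposition}
\begin{proof}
For $x\in X^\A$ and $\tau\in[0,1]$, set
\[
F(x,\tau)=\int_0^\tau P_{\sigma(\fk_x(u))}\,du+\int_\tau^1P_{\fk_x(u)}\,du.
\]
For $u\le u'$ we have $\sigma(\fk_x(u))\subseteq\sigma(\fk_x(u'))\subseteq\fk_x(u')$. The subalgebras in these integrals therefore form a chain in $\cS$, and $F(x,\tau)\in X^\A$.

If $x_n\to x$ in $X^\A$, then $\fk_{x_n}(u)\to\fk_x(u)$ for all but finitely many $u$. For these $u$, Lemma~\ref{lem:sigma} gives $\sigma(\fk_{x_n}(u))=\sigma(\fk_x(u))$ for large $n$. Hence $F$ is continuous by dominated convergence.

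By \eqref{eqn:integral} and $\sigma\circ\sigma=\sigma$, the map $F$ is a deformation retraction of $X^\A$ onto the union of the simplices spanned by chains in $\sigma(\cS)$. This union is a geometric realization of the finite poset $\sigma(\cS)$, and Lemma~\ref{lem:sigma} identifies it with $\Delta_{\G/\sH}$.
\end{proof}

\begin{corollary}\label{cor:Smith}
We have $e(\Delta_{\G/\sH})=e(X)$, and $b(\Delta_{\G/\sH};\F_p)\le b(X;\F_p)$ for every prime $p$. If $X$ is acyclic, then so is $\Delta_{\G/\sH}$.
\end{corollary}
\begin{proof}
Fix $p$, and let $\A_j=\{a\in\A\mid a^{p^j}=1\}$. These finite $p$-groups increase with $j$, and their union is dense in $\A$. Their fixed subspaces in $\End(\g)$ decrease, so they equal $\End(\g)^\A$ for large $j$. Thus $X^\A=X^{\A_j}$ for large $j$. Theorem~\ref{thm:Smith} and Proposition~\ref{prop:fixed} give the inequality, and show that the Euler characteristics agree modulo $p$. As $p$ is arbitrary, they are equal.

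If $X$ is acyclic, it follows that $\Delta_{\G/\sH}$ has the $\F_p$-homology of a point for every $p$. Being a finite complex, it is acyclic.
\end{proof}

\section{Subgroups with non-trivial centre}\label{sec:centre}
This section contains the proof of Theorem~\ref{thm:B}. Throughout, $\g$ is semisimple, $\fb\subsetneq\g$ is self-normalizing with centre $\z\neq0$, and $\fl$ is the centralizer of $\z$. Then $\fb\subseteq\fl\subsetneq\g$. The statement concerns only Lie algebras, so we may assume that $\G$ has trivial centre.

\subsection{Weights}
Let $\sZ=\exp(\z)$, which is the identity component of the centre of $\B$. Let $\Lambda$ be its character group, a lattice of rank $r=\dim\z$. We identify characters with their differentials. Every subalgebra $\fk\supseteq\fb$ has a weight decomposition $\fk_\C=\bigoplus_{\chi\in\Lambda}\fk_\chi$. Put
\[
\Phi(\fk)=\{\chi\ne0\mid\fk_\chi\ne0\},\qquad\Lambda(\fk)=\langle\Phi(\fk)\rangle,\qquad\Phi=\Phi(\g),
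\]
where $\langle S\rangle$ denotes the subgroup generated by $S$. Since $\sZ$ acts faithfully on $\g$, we have $\Lambda(\g)=\Lambda$. For a subgroup $M\subseteq\Lambda$, define
\[
\fk(M)=\fk\cap\bigoplus_{\chi\in M}\g_\chi.
\]
This is a subalgebra containing $\fb$. Note that $\g(0)=\fl$.

\begin{lemma}\label{lem:weights}
Let $\fb\subseteq\fk_1\subseteq\fk_2$ be subalgebras with $\fk_2\cap\fl=\fb$. Then $\fk_1=\fk_2(\Lambda(\fk_1))$.
\end{lemma}
\begin{proof}
Only the inclusion $\supseteq$ needs proof. Let $\ft\supseteq\z$ be maximal abelian in $\fb$. Since $\fb$ is the centralizer of $\z$ in $\fk_2$, the subalgebra $\ft$ is also maximal abelian in $\fk_2$. Denote the root systems of $\fb,\fk_1,\fk_2$ with respect to $\ft$ by $R_0\subseteq R_1\subseteq R_2$.

Choose a base $\Pi$ of $R_2$ for which a generic element of $\z$ is dominant. The elements of $\Pi$ that vanish on $\z$ form a base $\Pi_0$ of $R_0$. Their common kernel is the centre of $\fb$, which is $\z$. An integral combination of $\Pi$ that vanishes on $\z$ therefore lies in the real span of $\Pi_0$, and hence in $\Z R_0$.

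Now let $\alpha\in R_2$ restrict to an element of $\Lambda(\fk_1)$. Then $\alpha-\beta$ vanishes on $\z$ for some $\beta\in\Z R_1$, so $\alpha\in\Z R_1+\Z R_0=\Z R_1$. Consequently the centre of $\K_1$ acts trivially on the root space of $\alpha$. By \cite{BdS49}, a closed connected subgroup of maximal rank in a compact connected Lie group is the identity component of the centralizer of its centre. Applying this to $\K_1\subseteq\K_2$ gives $\alpha\in R_1$.
\end{proof}

\subsection{A wedge decomposition}
We first treat the case $\fl\ne\fb$.

\begin{proposition}\label{prop:wedge}
Suppose that $\fl\ne\fb$. Every complement of $\fl$ in the lattice of subalgebras containing $\fb$ is semisimple, and
\[
\Delta(\fb,\g)\simeq\bigvee_{\fk}\Sigma\big(\Delta(\fb,\fk)*\Delta(\fk,\g)\big),
\]
where $\fk$ runs over these complements.
\end{proposition}
\begin{proof}
Let $\fk$ be a complement of $\fl$. The subalgebra $\g(\Lambda(\fk))$ contains both $\fk$ and $\fl$, so it equals $\g$. Hence $\Phi\subseteq\Lambda(\fk)$, that is, $\Lambda(\fk)=\Lambda$. By \eqref{eqn:centre}, the centre of $\fk$ lies in $\z$. It is annihilated by $\Phi(\fk)$, and so it vanishes.

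If $\fk_1\subseteq\fk_2$ are both complements of $\fl$, then $\fk_2\cap\fl=\fb$ and $\Lambda(\fk_1)=\Lambda$. Lemma~\ref{lem:weights} gives $\fk_1=\fk_2(\Lambda)=\fk_2$. Thus Theorem~\ref{thm:BW} applies with $x=\fl$.
\end{proof}

\begin{example}
Let $p,s\ge2$ and $q=q_1+\dots+q_s$ with $q_i\geq1$. Let $\B\subset\SU(pq)$ be the image of
\[
\SU(p)\times\mathsf S\big(\mathsf U(q_1)\times\dots\times\mathsf U(q_s)\big)
\]
under the tensor product representation. By Schur's lemma $\fb$ contains its centralizer, and $\fl$ is block diagonal with blocks of size $pq_i$. The subalgebra $\fk=\su(p)\oplus\su(q)$ is maximal \cite{Dyn57} and is a complement of $\fl$. The subalgebras between $\fb$ and $\fk$ correspond to the partitions of $\{1,\dots,s\}$, so $\Delta(\fb,\fk)$ is a wedge of $(s-1)!$ spheres of dimension $s-3$ up to homotopy. Hence $\Delta(\fb,\g)$ has $(s-1)!$ spheres of dimension $s-2$ as wedge summands. By \cite{Boh04}, every homogeneous torus bundle over $\SU(pq)/\B$ carries an invariant Einstein metric.
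\end{example}

\subsection{Flag manifolds}
For the rest of this section, until the proof of Theorem~\ref{thm:B}, assume that $\fl=\fb$. Let $\cK$ be the simplicial complex whose faces are the non-empty sets $S\subseteq\Phi$ with $\langle S\rangle\ne\Lambda$.

\begin{lemma}\label{lem:K}
The complexes $\cK$ and $\Delta(\fb,\g)$ are homotopy equivalent.
\end{lemma}
\begin{proof}
The map $S\mapsto\g(\langle S\rangle)$ preserves inclusions and sends each face of $\cK$ to a subalgebra strictly between $\fb$ and $\g$. Let $\fk$ be such a subalgebra. By Lemma~\ref{lem:weights}, we have $\fk=\g(\Lambda(\fk))$. So $\Phi(\fk)$ is a face of $\cK$, and $\g(\langle S\rangle)\subseteq\fk$ if and only if $S\subseteq\Phi(\fk)$. The fibres are thus simplices, and Quillen's fibre lemma applies.
\end{proof}

\begin{proposition}\label{prop:high}
If $r\ge3$ and $\cK$ is acyclic, then $\cK$ is contractible.
\end{proposition}
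\begin{proof}
By the theorems of Hurewicz and Whitehead, it suffices to show that $\cK$ is simply connected. If $r\ge4$, every set of at most three weights is a face, and this is clear.

Let $r=3$. Every set of at most two weights is a face, and so is every set that does not span $\Lambda/2\Lambda\cong\F_2^3$. If some $\chi_0\in\Phi$ lies in $2\Lambda$, then every edge lies in the closed star of $\chi_0$, and $\cK$ is simply connected. We may therefore assume that reduction modulo $2$ defines a map
\[
c:\Phi\to\F_2^3\setminus\{0\}.
\]

Let $N$ be the complex whose faces are the sets $c(S)$, where $S$ is a face of $\cK$ with at most three elements. It has at most seven vertices, any two of which are joined by an edge. Moreover, $c$ is a simplicial map from the $2$-skeleton of $\cK$ to $N$. Choose a right inverse $s:c(\Phi)\to\Phi$ of $c$. It maps the $1$-skeleton of $N$ into $\cK$.

If $c(\chi)=c(\chi')$, then $\{\chi,\chi',\psi\}$ is a face for every $\psi\in\Phi$. Hence replacing a vertex $\chi$ of an edge loop in $\cK$ by $s(c(\chi))$ does not change the homotopy class of the loop. This has two consequences. First, $s$ sends the boundary of each triangle of $N$ to a null-homotopic loop, so it induces a homomorphism $\pi_1(N)\to\pi_1(\cK)$. Second, this homomorphism is onto. It is also injective, because $c\circ s$ is the identity. Thus $\pi_1(N)\cong\pi_1(\cK)$.

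Since $\cK$ is acyclic, it follows that $H_1(N;\F_2)=0$. Choose triangles of $N$ whose boundaries form a basis of the space of $1$-cycles over $\F_2$. Together with the $1$-skeleton, they form a subcomplex $N'$ with the $\F_2$-homology of a point. By Theorem~\ref{thm:BD}, $N'$ is contractible. Since $\pi_1(N')\to\pi_1(N)$ is onto, $N$ is simply connected.
\end{proof}

For $r\le2$ we need to know which finite groups occur as quotients $\Lambda/\langle S\rangle$.

\begin{lemma}\label{lem:index}
Let $\g$ be simple, and suppose that $S\subseteq\Phi$ generates a proper subgroup $M$ of finite index in $\Lambda$. Then the index has no prime factors other than $2$, $3$ and $5$. If it is divisible by $5$, it equals $5$.
\end{lemma}
\begin{proof}
Let $D\subset\sZ$ be the annihilator of $M$, so that $D\cong\Lambda/M$. The subalgebra $\fk=\g(M)$ has maximal rank and is centralized by $D$. Its centre lies in $\z$ and is annihilated by $S$, so $\fk$ is semisimple. For $t\in D$, the centralizer $\fc_t$ of $t$ in $\g$ contains $\fk$, and is therefore semisimple by \eqref{eqn:centre}.

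We recall the following from \cite{BdS49}. A non-trivial element of the adjoint group with semisimple centralizer is conjugate to the exponential of a vertex of the fundamental alcove. Its order is the corresponding coefficient of the highest root, hence at most $6$. Order $5$ occurs only for $E_8$, with centralizer of type $A_4+A_4$. This proves the first claim.

If $5$ divides $|D|$, choose $t\in D$ of order $5$. The algebra $\fc_t\cong\su(5)\oplus\su(5)$ has no proper semisimple subalgebra of maximal rank, so $\fk=\fc_t$. Every root of $\fc_t$ is then trivial on $D$. These roots generate a sublattice of index $5$ in the root lattice of $E_8$, and so $|D|=5$.
\end{proof}

\begin{proposition}\label{prop:low}
If $\g$ is simple, $r\le2$ and $\cK$ is acyclic, then $\cK$ is contractible.
\end{proposition}
\begin{proof}
Let $\cK'\subseteq\cK$ consist of the faces contained in a subgroup of index $2$ or $3$ in $\Lambda$. Since $r\le2$, there are at most $3+4=7$ such subgroups. By the nerve theorem, $\cK'$ is homotopy equivalent to a complex $N$ with at most seven vertices.

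A face of rank less than $r$ lies in a subgroup of index $2$, and hence belongs to $\cK'$. By Lemma~\ref{lem:index}, every face outside $\cK'$ therefore generates a subgroup $M$ of index $5$. For each $M$ arising in this way, let $\delta_M$ be the simplex with vertex set $\Phi\cap M$. Then $\cK$ is the union of $\cK'$ and the simplices $\delta_M$.

A subset of $\Phi\cap M$ of rank $r$ generates a subgroup whose index is divisible by $5$. By Lemma~\ref{lem:index}, this subgroup is $M$. Such a subset belongs neither to $\cK'$ nor to $\delta_{M'}$ for $M'\ne M$. Thus distinct simplices $\delta_M$ meet only inside $\cK'$, and $\delta_M\cap\cK'$ consists of the faces of $\delta_M$ of rank less than $r$. This intersection is empty if $r=1$. If $r=2$, it is a disjoint union of simplices, one for each line through the origin that meets $\Phi\cap M$.

Up to homotopy, then, $\cK$ is obtained from $\cK'$ by attaching cones over finite sets, that is, by adding vertices and edges. In particular, $H_i(\cK')\to H_i(\cK)$ is injective for $i\ge1$. Since $\cK$ is acyclic, every connected component of $N$ is acyclic, and hence contractible by Theorem~\ref{thm:BD}. It follows that $\cK$ is homotopy equivalent to a graph, and an acyclic graph is a tree.
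\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Part (1) is Proposition~\ref{prop:wedge}. Note that $\K/\B$ is a generalized flag manifold because $\fb$ is the centralizer of $\z$ in $\fk$. If $\fl\neq\fb$, part (2) follows from the observation after Theorem~\ref{thm:BW}.

Now let $\fl=\fb$. Every subalgebra containing $\fb$ has maximal rank, so it is the sum of its intersections with the simple ideals of $\g$. Discarding the simple ideals contained in $\fb$ does not change $\Delta(\fb,\g)$, and we assume that there are none. If $\g=\g_1\oplus\g_2$ with both ideals non-zero, write $\fb=\fb_1\oplus\fb_2$. Then $\g_1\oplus\fb_2$ has exactly one complement, namely $\fb_1\oplus\g_2$, and Theorem~\ref{thm:BW} applies again. If $\g$ is simple, the claim follows from Lemma~\ref{lem:K} and Propositions~\ref{prop:high} and~\ref{prop:low}.
\end{proof}

\section{Comparison of the two criteria}\label{sec:comparison}
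We return to the setting of Section~\ref{sec:background}, where $\G$ need not be semisimple.

\begin{proof}[Proof of Theorem~\ref{thm:A}]
If $\fa=0$, then $X_{\G/\sH}\simeq\Delta_{\G/\sH}$ by Proposition~\ref{prop:fixed}, and we are done.

Let $\fa\ne0$. An element of $\fa\cap\z(\g)$ is orthogonal to both $\h$ and $[\g,\g]$, so it vanishes by \eqref{eqn:pi1}. Moreover, $\z(\g)\subseteq\hat\h$ by \eqref{eqn:centre}. Thus $\fb=\hat\h/\z(\g)$ is a proper self-normalizing subalgebra of the semisimple Lie algebra $\g/\z(\g)$. Its centre contains the image of $\fa$, which is non-zero, and
\[
\Delta_{\G/\sH}\cong\Delta\big(\fb,\g/\z(\g)\big).
\]
If this complex is not contractible, then it is not acyclic by Theorem~\ref{thm:B}(2). By Corollary~\ref{cor:Smith}, $X_{\G/\sH}$ is not acyclic either.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C}]
Let $\G/\sH$ be a homogeneous torus bundle over $\G/\B$, and set $\fa=\fb\cap\h^\perp$. This is an abelian subalgebra of $\m_0$. It is maximal abelian, because $\fb$ contains its centralizer. So $\Delta_{\G/\sH}=\Delta(\fb,\g)$ is the same for all bundles, and the first claim follows from Corollary~\ref{cor:Smith}.

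Suppose that $\G/\sH$ is of submersion type, and let $\fk\supseteq\h$ be a subalgebra. The inner product $Q+Q(P_\fk\,\cdot\,,\cdot)$ on $\m$ is $\Ad(\sH)$-invariant, and hence $\Ad(\A)$-invariant. Therefore $\Ad(\A)$ preserves $\fk$. It follows that $\A$ acts trivially on $X_{\G/\sH}$, and $X_{\G/\sH}\simeq\Delta(\fb,\g)$ by Proposition~\ref{prop:fixed}. If this space is not contractible, Theorem~\ref{thm:A} applies to every bundle over $\G/\B$.
\end{proof}

\section{Nerves can have large cup length}\label{sec:cup}
Let $\G=\Sp(m)$ with $m\ge2$. Call a subalgebra isomorphic to $\su(2)$ \emph{principal} if it acts irreducibly on $\C^{2m}$. Any two principal subalgebras are conjugate in $\G$, and each is a maximal subalgebra of $\g$ by \cite{Dyn57}. Fix one, with corresponding subgroup $\K$, and let $\sH$ be a maximal torus of $\K$. The weights $\pm1,\pm3,\dots,\pm(2m-1)$ of $\sH$ on $\C^{2m}$ are distinct, so the centralizer $\T$ of $\sH$ is a maximal torus of $\G$.

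\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\mathcal O\subset X_{\G/\sH}$ be the set of points $P_{\fk'}$, where $\fk'$ is a principal subalgebra containing $\h$.

We first show that $\mathcal O$ is a torus. Let $P_{\fk'}\in\mathcal O$, and write $\fk'=\Ad(g)\fk$. Both $\h$ and $\Ad(g^{-1})\h$ are maximal abelian in $\fk$. After multiplying $g$ on the right by an element of $\K$, we may assume that $g$ normalizes $\h$. Using the Weyl group of $\K$, we may further assume that $g$ centralizes $\h$, so that $g\in\T$. Hence $\mathcal O$ is the $\T$-orbit of $P_\fk$. Every automorphism of $\fk$ is inner, and by Schur's lemma the centralizer of $\K$ in $\G$ is $\{\pm1\}\subset\K$. So $\N_\G(\K)=\K$, and the stabilizer of $P_\fk$ in $\T$ is $\T\cap\K=\sH$. Thus $\mathcal O\cong\T/\sH$ is a torus of dimension $m-1$.

Next we show that $\mathcal O$ is open in $X_{\G/\sH}$. Suppose that $x_n\to P_{\fk'}\in\mathcal O$. The subalgebras $\fk_n:=\fk_{x_n}(1/2)$ contain $\h$ and converge to $\fk'$. Semisimplicity and irreducibility are open conditions, so $\fk_n$ is principal for large $n$. No subalgebra lies strictly between $\h$ and $\fk_n$, or strictly between $\fk_n$ and $\g$. The chain of $x_n$ in \eqref{eqn:point} therefore consists of $\fk_n$ alone, and $x_n=P_{\fk_n}\in\mathcal O$.

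Being open, compact and connected, $\mathcal O$ is a connected component of the nerve. Its cohomology ring is then a direct factor of that of $X_{\G/\sH}$, which gives $m-1$ classes of degree one with non-zero product.
\end{proof}

\end{document}
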